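\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\mathsf{L}}
\newcommand{\hR}{\mathsf{R}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{A Threshold Theorem\\ for Fault-Tolerant Staged Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{staged self-assembly}, a constant number of tile types can build any shape, provided that every stage runs to completion and an ideal filter then removes everything unfinished. When Demaine et al.\ introduced the model, they asked whether it can be made robust against errors. We show that it can. We let an adversary order all attachments and remove or insert an $\eps$-fraction of the material in every bin of every stage, and we replace the ideal filter by a coarse sieve that sees only size. For every $\eps$ below an absolute constant, one fixed tile set at temperature $\tau=2$ assembles a scaled copy of any polyomino with $N$ pixels in $\OO(\log N)$ stages, and all but an $\OO(\eps)$-fraction of the output consists of perfect, mismatch-free copies. The scale factor is polynomial in $N$. We also prove that no such threshold exists for mismatch-free assemblies at $\tau=1$, and that none exists at constant scale, whatever the temperature.
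\end{abstract}

\section{Introduction}

Tile self-assembly asks how little control is needed to make simple parts arrange themselves into a prescribed shape. In Winfree's \emph{abstract tile assembly model}~\cite{Win98}, square tiles with glues on their sides join a growing assembly whenever the matching glues have total strength at least the \emph{temperature} $\tau$. In the \emph{two-handed} model, whole assemblies (``supertiles'') join by the same rule.

The \emph{staged} model of Demaine et al.~\cite{DDF08} adds an experimenter, who runs two-handed assembly in several \emph{bins} and mixes the products over a sequence of \emph{stages}. The shape is encoded in the mixing, so a constant number of glues suffices. Demaine, Fekete, Scheffer and Schmidt~\cite{DFSS} assemble every polyomino with full connectivity, constant scale and polylogarithmically many stages. Chalk et al.~\cite{CMS18,CMS19} give nearly optimal trade-offs between stages, bins and tile types.

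These results assume that each bin passes on its terminal supertiles and nothing else. The paper~\cite{DDF08} closes by asking whether staged assembly can be made robust when stages do not finish, and Winslow~\cite{Win14} reports that Winfree singled out the same assumption as unrealistic. It is hard to do without. With a constant number of glues, every glue is reused, so a stray tile from the first stage may fit the products of the last. Moreover, the fraction of faulty supertiles can double whenever two of them are joined. The basic question is therefore whether staged assembly has an \emph{error threshold}: a constant error rate at which arbitrarily large shapes can still be built.

\medskip
{\bf Our results.}
We answer this question in a worst-case fault model, defined in Section~\ref{sec:model}. In every bin, an adversary may remove supertiles and insert any supertiles that the tile set can form, up to an $\eps$-fraction by weight. This covers unfinished reactions, leaking filters, dosing errors and cross-contamination. For every $\eps$ below an absolute constant, each polyomino with $N$ pixels has a system at $\tau=2$ with
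\begin{enumerate}\itemsep0pt
\item a fixed tile set, and a coarse sieve as its only filter,
\item $\OO(\log N)$ stages and $\OO(N/\log N)$ bins,
\item an output that consists of perfect copies, up to an $\OO(\eps)$-fraction,
\item $\OO(1)$ tiles consumed for each tile of output.
\end{enumerate}
The price is a polynomial scale factor and partial connectivity; see Table~\ref{overview}. We show that unbounded scale is necessary. In particular, no choice of doses and filters makes the general constructions of~\cite{DFSS} fault tolerant. For mismatch-free assemblies, which include ours and all fully connected ones, $\tau\ge2$ is necessary as well.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|c|c|c|c|c|c}
\textbf{Arbitrary Shapes} & \textbf{Bins} & \textbf{Stages} & $\tau$ & \textbf{Scale} & \textbf{Conn.} & \textbf{Faults}\\\hline
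Spanning tree \cite{DDF08} & $\OO(\log N)$ & $\OO(\mathit{diameter})$ & 1 & 1 & partial & none\\\hline
Backbone \cite{DFSS} & $\OO(k)$ & $\OO(\log^2 n)$ & 2 & 3 & full & none\\\hline
Rectangles \cite{DFSS} & $\OO(k)$ & $\OO(\log^2 n)$ & 1 & 6 & full & none\\\hline
Programs \cite{CMS18} & $b$ & $\OO(K/b^2+\log\log b)$ & 2 & grows with $\mathcal T$ & partial & none\\\hline
Programs \textbf{(Thm.~\ref{th:main})} & $\OO(K/\log K)$ & $\OO(\log\mathcal T)$ & 2 & $\mathcal T^{\OO(1)}$ & partial & constant $\eps$\\\hline
Polyominoes \textbf{(Cor.~\ref{cor:all})} & $\OO(N/\log N)$ & $\OO(\log N)$ & 2 & $N^{\OO(1)}$ & partial & constant $\eps$\\\hline
Impossible \textbf{(Thm.~\ref{th:one})} & any & any & 1 & any & no mismatch & constant $\eps$\\\hline
Impossible \textbf{(Thm.~\ref{th:scale})} & any & any & any & $\OO(1)$ & any & constant $\eps$\\\hline
\end{tabular}
\caption{Results with $\OO(1)$ tile types. The polyomino has $N$ pixels, $k$ vertices and a bounding square of side $n$. It is printed by a $K$-bit program in time $\mathcal T$.}
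\label{overview}
\end{table}

\medskip
{\bf Related work.}
Closest in motivation is Winslow's \emph{size-separability}~\cite{Win14}, which makes the terminal supertiles of a single bin a constant factor larger than the unfinished ones. It does not consider contamination, and its tile sets depend on the shape. Doty~\cite{Dot10} studies perturbed tile concentrations in a single bin. Proofreading~\cite{WB04,CG05} and fuzzy temperature~\cite{DPR10} address attachments of insufficient strength, a different kind of error that we do not treat.

We use several known ideas. Alternating work with restoration goes back to von Neumann~\cite{vN56}. Our restoration step lets supertiles that disagree cancel in pairs, as in population protocols for majority~\cite{AAE08} and in the removal of mismatched duplexes in gene synthesis~\cite{Car04}. Square blocks that each simulate a Turing machine are due to Soloveichik and Winfree~\cite{SW07}. Recognition of partners by a pattern along the boundary appears in~\cite{DDF08,CMS18}.

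\section{The Staged Assembly Model with Faults}\label{sec:model}

We follow~\cite{DDF08,DFSS}, but also keep track of amounts.

\paragraph{Polyominoes.}
A \emph{polyomino} $P$ is a finite connected set of unit squares, called \emph{pixels}. It may have holes. Replacing each pixel by a $c\times c$ square gives $P^c$.

\paragraph{Tiles and supertiles.}
A \emph{tile} is a unit square that cannot rotate and has a glue on each side. Equal glues on a common edge form a \emph{bond} whose strength is that of the glue. The null glue has strength $0$, and all others have positive strength. A \emph{supertile} $X$ is a connected arrangement of tiles, up to translation, and its \emph{size} $|X|$ is its number of tiles. Two supertiles can \emph{attach} if they can be placed without overlap so that the bonds between them have total strength at least $\tau$. A supertile is \emph{producible} if it arises from single tiles of the tile set by attachments. It is \emph{mismatch-free} if adjacent tiles always have equal glues, possibly null, on their common edge.

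\paragraph{Staged assembly systems.}
The \emph{weight} of a finite multiset of supertiles is the sum of their sizes. A system consists of bins arranged in stages, with one bin in the last stage. Each bin has a \emph{sieve setting} $m$ and a list of ingredients with rational proportions by weight. An ingredient is a tile type or the output of a bin of the preceding stage. As in~\cite{DDF08}, supplies are unlimited, so a bin starts with multiples of its ingredients in the prescribed proportions.

\paragraph{Faults.}
An \emph{$\eps$-adversary}, where $0<\eps\le 1$, turns a bin of initial weight $\omega$ into its output as follows.
\begin{enumerate}\itemsep0pt
\item \emph{Reaction.} In any order, it performs attachments, removes supertiles and inserts producible supertiles. It stops at a moment when no two supertiles in the bin can attach.
\item \emph{Sieve.} Supertiles of size in $[3m/4,5m/4]$ pass. Those of size at most $m/2$ or at least $3m/2$ are discarded. The adversary decides about the others.
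\item \emph{Handling.} It again removes supertiles and inserts producible ones.
\end{enumerate}
The supertiles that it removes or inserts may have total weight $\eps\omega$. It knows the whole system and has a new budget in every bin. For example, it can carry unfinished supertiles into the next stage by removing them in step~1 and returning them in step~3. A system assembles $A$ with \emph{purity} $1-\delta$ if, against every $\eps$-adversary, no output is empty and copies of $A$ make up at least a $(1-\delta)$-fraction of the weight of the last output.

\section{Fault-Tolerant Constructions for $\tau=2$}\label{sec:upper}

A contaminant can do harm in two ways. A light one can attach to a heavy intermediate product and ruin it, and the adversary can afford enough light ones to ruin them all. We prevent this by making growth by single tiles deterministic. Large supertiles meet only at \emph{ports}, which are glue patterns that cannot appear before a given size is reached.

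A contaminant with the right size and the wrong content passes the sieve, and such contaminants accumulate over the stages. To remove them, we give each large supertile a \emph{label} and let ports bind exactly when the labels differ. Every wrong supertile is then caught by a member of the correct majority, and the pair is too large for the sieve.

The system first builds a label that describes $P$ by repeated merging, and then grows the shape from it. In both phases, the labels are tested whenever the size has grown by a constant factor.

\subsection{Blocks}

Our tiles obey three rules.
\begin{itemize}\itemsep0pt
\item[(T1)] There is a special \emph{port glue} $p$ of strength 1. Every other non-null glue has a direction: it is an \emph{output} of the tile it leaves and an \emph{input} of the tile it enters. It also carries a \emph{hand}, $\hL$ or $\hR$.
\item[(T2)] \emph{Seeds} have no inputs. Every other tile is \emph{weak}, with two strength-1 inputs of the same hand, or \emph{strong}, with one strength-2 input. It is determined by its inputs and has at most one glue of strength 2.
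\item[(T3)] The outputs of a strong tile record the direction of its input. No tile with a strength-2 output in direction $d$ accepts an output of a strong tile of direction $-d$.
\end{itemize}
A tile \emph{precedes} another if a chain of bonds from outputs to inputs leads from the first to the second.

A \emph{base} is a straight run of $n$ outputs that spells a word, padded with blanks in arbitrary places. It has an end mark at one end and a strength-2 \emph{trigger} at the other. A \emph{block} is an $n\times n$ square that grows on a base. Its other sides are the \emph{front} and the two \emph{flanks}.

\begin{lemma}\label{lem:block}
Fix a Turing machine. There is a finite set of tiles obeying (T1)--(T3) that grows a block on a base of length $n$ and runs the machine on its word. Suppose that the machine can compute $n$ and that its input, output and running time are at most $n/100$. Then it can prescribe the following.
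\begin{itemize}\itemsep0pt
\item[(a)] The front and each flank carry null glues or a word padded with blanks. One of these sides may be made into a base, with its trigger on the last tile of the block.
\item[(b)] If that side is the front, one otherwise null flank may carry $p$ at any positions in its middle third whose distances are multiples of $4$.
\end{itemize}
The trigger that starts the block must specify the hands of its glues, which flanks are null, and which begin with an end mark. Every tile of the block precedes the last one, except for one \emph{spare} tile for each port glue.
\end{lemma}

\begin{proof}
We use the standard zig-zag growth, in rows parallel to the base. The first tile of a row is strong and is attached to the last tile of the previous row. Every other tile reads a state from its predecessor and a symbol from the previous row. Each row is thus one pass of a finite automaton over a tape of length $n$. Two rows suffice to simulate a step of the machine, to move a symbol over any distance, or to decrement any number of binary counters. The end tiles of the rows choose the glues of the flanks, and the last row chooses those of the front. Glues inside a block record its orientation.

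\step{Timing.} A marker advances eight columns in every two rows, so it leaves the tape in a computable row near $n/4$. Before that, the block collects its input, runs the machine and writes out the words for the flanks. When the marker leaves, counters prepared by the machine start to run. They announce the rows with port glues and the last row.

\step{Switching.} At that moment the block may also perform one \emph{switch}. The third tile of a row, instead of the last, gets the strength-2 output. The next row grows from there in both directions, copying the tape, and the zig-zag resumes from its far end. This reverses the directions of all later rows. We use the switch to put the last tile on the desired flank in (a). In (b) the last tile may be on either flank, so we use it to make the rows with port glues run away from their flank.

\step{Port glues.} See Figure~\ref{fig}. To place $p$ in row $r+1$, row $r$ stops one column early at a tile $u$, and row $r+1$ begins with a strong tile $v$ on $u$. The spare tile $e$ completes row $r$, with inputs from $u$ and from row $r-1$. The \emph{port tile} $z$ completes row $r+1$, with inputs from $e$ and $v$. It carries $p$ and has an output into row $r+2$. The inputs of $e$ and $z$ are special glues that depend only on orientation and hand and are used nowhere else.

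Rule (T3) holds because all strong tiles of a block point away from its base, and no block grows in the direction opposite to that of its predecessor.
\end{proof}

\begin{figure}[t]
\centering
\begin{minipage}{0.45\textwidth}\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{r|c|c|c|c|l}
\cline{2-5}
$r+2$ & $\to$ & $\to$ & $\to$ & $\to$ & \\\cline{2-5}
$r+1$ & $\gets$ & $\gets$ & $v$ & $z$ & $p$\\\cline{2-5}
$r$ & $\to$ & $\to$ & $u$ & $e$ & \\\cline{2-5}
$r-1$ & $\gets$ & $\gets$ & $\gets$ & $\gets$ & \\\cline{2-5}
\end{tabular}
\end{minipage}
\begin{minipage}{0.45\textwidth}\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!45] (0,0) rectangle (1,1) (5,0) rectangle (6,1);
\draw[gray!50] (0,0) grid (6,6);
\draw (0,0) rectangle (3,6) (3,0) rectangle (6,6);
\draw[->,thick] (.5,.5)--(.5,4.5)--(1.5,4.5)--(1.5,.5)--(2.5,.5)--(2.5,5.5)--(.5,5.5)--(.5,6.5);
\draw[thick] (5.5,.5)--(5.5,4.5)--(4.5,4.5)--(4.5,.5)--(3.5,.5)--(3.5,5.5)--(5.5,5.5);
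\draw[line width=3pt] (1,2)--(1,3) (5,2)--(5,3) (3,1)--(3,2);
\end{tikzpicture}
\end{minipage}
\caption{(Left) Placing a port glue. (Right) Two halves, drawn for $G=6$, form a core of the next level. Their own cores are shaded. Thick segments mark the two test ports and, in the middle, the merge ports.}
\label{fig}
\end{figure}

\subsection{Labels, Routes and Ports}

Let $G=2g\ge100$ with $g$ odd, and let $n_0\ge100$ be even. Both constants are fixed at the end of this subsection. Blocks of \emph{level} $\ell$ have side $n_\ell=n_0G^\ell$. Tests of \emph{rank} $j$ take place at size
\[
W_j=g\,n_j^2,\qquad\text{so that}\qquad W_{j+1}=G^2W_j .
\]
When the level $\ell\le j$ is understood, $\sigma_j=W_j/n_\ell^2=gG^{2(j-\ell)}$ is this size counted in blocks.

\paragraph{Labels.}
A \emph{label} of level $\ell$ is any binary string of length $2^\ell+4$. It is \emph{final} if its first bit is $1$. A label $x$ of level $\ell\ge1$ has two \emph{children} of level $\ell-1$. The child $x^0$ is $00$ followed by the bits of $x$ in odd positions, and $x^1$ is $01$ followed by those in even positions. Any two labels of equal level that begin with $00$ and $01$ are the children of exactly one label.

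Fix a universal Turing machine. If $x=10\,\pi\,10\cdots0$ has level $\ell$ and the program $\pi$ prints the pixels of a polyomino within $2^\ell$ steps, let $P(x)$ be that polyomino. For every other final label, $P(x)$ is a single pixel.

\begin{definition}\label{def:route}
A \emph{route} of level $\ell$ is a path of distinct squares in the grid of $n_\ell\times n_\ell$ squares whose first two steps go north. It \emph{serves} the ranks $\ell,\dots,J$ if its length is between $32\sigma_J$ and $\sigma_{J+1}/4$, and each of these ranks $j$ has a \emph{port square} with the following properties.
\begin{itemize}\itemsep0pt
\item[(R1)] Its index is between $\sigma_j-3$ and $\sigma_j$, and the route passes straight north through it.
\item[(R2)] The first $2\sigma_j-1$ squares lie west of the line through its east side.
\item[(R3)] Its east neighbor, the \emph{cover}, has index at most $4\sigma_j$, and the route passes straight south through it.
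\end{itemize}
\end{definition}

The route of a non-final label fills a rectangle with $g$ columns and $G$ rows; see Figure~\ref{fig}. It traverses the lower $G-1$ rows column by column, alternately north and south, and then follows the top row west. It serves rank $\ell$ alone, with its $g$th square as the port square. Its \emph{merge square} lies in the last column and second row, and has index greater than $32\sigma_\ell$.

The route of a final label must fill $P(x)$. It must also keep returning to the east extreme of what has been built so far, so that the partial shape can be tested.

\begin{lemma}\label{lem:route}
For every polyomino $P$ with $N\le2^\ell$ pixels there is a route of level $\ell$ that fills a scaled copy of $P$ and serves the ranks $\ell,\dots,J$ for some $J\le2\ell$. It can be computed in time polynomial in $G$ and $2^\ell$.
\end{lemma}

\begin{proof}
Let $J\ge\ell$ be least with $\sigma_J\ge16N(J-\ell+1)^2$. Then $J\le2\ell$, and $\sigma_J$ is polynomial in $G$ and $2^\ell$. Let $I=2(J-\ell+1)$, and let $w$ be the least integer with $w^2N\ge\sigma_J$. Then $w\ge2I\ge4$ and $w^2N\le4\sigma_J$. A \emph{cell} is a $2\times2$ group of squares. Let $\Omega$ be $P$ with each pixel replaced by $8w\times8w$ cells. It has between $256\sigma_J$ and $1024\sigma_J\le\sigma_{J+1}/4$ squares.

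\step{Lanes.} Take the cell at offset $(4w,4w)$ in each pixel, and join these cells by straight segments along a spanning tree of $P$. In an easternmost pixel, add a segment of length $2w$ pointing east, and take its tip as the origin. Call the resulting tree of cells $\Gamma$. For $1\le r\le w+1$, the cells at $L_\infty$-distance $r$ from $\Gamma$ form a cycle in $\Omega$. Its part in the columns $\le0$ is a path from $(0,r)$ to $(0,-r)$, which we call \emph{lane $r$}. A lane is at least twice as long as $\Gamma$, so it has at least $4wN$ cells.

\step{Combs.} For each rank $j$ and $i=2(j-\ell+1)$, put $s_{i-1}=\lfloor(\sigma_j-2)/4\rfloor$ and $s_i=\sigma_j$. We define disjoint combs $D_1,\dots,D_I$, starting with $r_0=1$. The comb $D_i$ first takes the cells $(i,0),\dots,(i,r_{i-1})$. Then, for $r=r_{i-1}+1,r_{i-1}+2,\dots$, it takes $(i,r),(i-1,r),\dots,(1,r)$ followed by the cells of lane $r$ in order. It stops as soon as $|D_1\cup\dots\cup D_i|=s_i$, and $r_i$ is the last row entered. The sizes $|D_i|$ increase from $|D_1|\ge12$, so each comb does enter a new row. Each comb leaves at most one lane unfinished, so
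\[
r_I\le1+I+\sigma_J/(4wN)\le1+w/2+w/4\le w .
\]

\step{The remainder.} We claim that the set $D_{I+1}$ of unused cells of $\Omega$ is connected. The cells at distance more than $w$ from $\Gamma$ are connected through the cycle at distance $w+1$. The other cells lie on $\Gamma$, on a lane or in $[1,w]\times[-w,w]$. From a cell of this rectangle in a negative row or in a column beyond $I$, we walk east to the cycle. From any other unused cell of the rectangle or of a lane, we follow its row and lane to the end, which leads to a negative row. All these walks use only unused cells. Finally, $\Gamma$ touches lane 1, which is unused.

\step{The route.} Walking around a spanning tree of a set of cells gives a Hamiltonian cycle of its squares. For $i\le I$ we use the comb itself as the tree. We start in the southwest square of cell $(i,0)$, go north, end in its southeast square and step east into cell $(i+1,0)$. Last, we tour $D_{I+1}$.

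For rank $j$ and $i=2(j-\ell+1)$, the port square is the northwest square of $(i,0)$, with index $4s_{i-1}+2$. The cover has index $4\sigma_j-1$. This gives (R1) and (R3). The squares of $D_1\cup\dots\cup D_i$ east of the port are those in the east half of column $i$. They come last and number at most $2s_i=2\sigma_j$, which gives (R2).
\end{proof}

These are the routes of hand $\hL$. The routes of hand $\hR$ are their mirror images, with east and west exchanged throughout.

\paragraph{Ports.}
Let $\alpha_1<\alpha_2<\cdots$ be the greedy Sidon sequence~\cite{MC44}. Its positive differences are all distinct, and $\alpha_i\le i^3$. \emph{Slot} $(j,i)$ of a vertical side of a block is the position $4\alpha_{(i+j)^2+i+1}$ above its middle. A \emph{port} is a set of slots carrying the glue $p$. By the Sidon property, two ports that face each other form two or more bonds exactly when their middles are aligned and they share two slots. This holds even for blocks of different sizes.

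Write $c_1c_2\cdots$ for the prefix-free code $1^{|x|}0x$ of a label $x$. The \emph{test port} of rank $j$ for $x$ consists of the \emph{anchor} $(j,0)$, which is its lowest slot, and one slot for each bit $c_k$:
\[
(j,\,3+2k+c_k)\ \text{ for hand }\hL,\qquad (j,\,4+2k-c_k)\ \text{ for hand }\hR .
\]
Thus \emph{test ports of opposite hands share two slots exactly when their ranks are equal and their labels differ.}

The \emph{halves} of the pair $(\hL,x)$ are $(\hL,x^0)$ and $(\hR,x^1)$. The halves of $(\hR,x)$ are $(\hL,x^1)$ and $(\hR,x^0)$. The hand and the second bit of a half determine the hand of its parent. The \emph{merge port} of a half of level $\ell$ is $\{(\ell,1),(\ell,2)\}$ if that hand is $\hL$, and $\{(\ell,3),(\ell,4)\}$ otherwise.

\paragraph{Blueprints.}
For every hand $h$ and label $x$ we define a supertile $B(h,x)$, the \emph{blueprint}, that fills the route of $(h,x)$.

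The first square of the route is the \emph{core}. At level $\ell\ge1$, it consists of the blueprints of the two halves, side by side with hand $\hL$ on the west. At level 0, it grows from a seed specific to $(h,x)$, with separate glues for all edges. The seed attaches two strong tiles, and a weak tile completes a $2\times2$ square. Lines are then added in a spiral, each begun by a strong tile straight ahead of the previous line. The spiral ends in the northeast corner, and its north side is a base.

Every further square is a block of hand $h$, which passes $x$ and its index to the next block. The second block computes $x$ from the words of the two halves, or reads it from the spiral. Each port square carries its test port, and the cover carries the same slots facing it. If $x$ is not final, the merge square carries the merge port on its outer side, and the north side of the rectangle spells $x$ in glues of the parent's hand. There the last tile has a trigger if $h=\hL$ and an end mark instead if $h=\hR$, so that the two halves together form a base. For $h=\hL$, we also include in the blueprint the half row of tiles that this trigger starts. All remaining sides are null. Blueprints are mismatch-free, and for final $x$ the blueprint $B(\hL,x)$ is a scaled copy of $P(x)$.

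\paragraph{Colors and checkpoints.}
Let $\rho_\hL=4$ and $\rho_\hR=16$. For each rank $j$ served by a route, its blocks $\sigma_j+1,\dots,\rho_h\sigma_j$ are \emph{red}. Its other blocks and the spirals are \emph{blue}. The trigger specifies the color, and the two colors use different tile types, except that spare tiles and port tiles have both colors. Seeds have none. The \emph{checkpoints} $U_j(h,x)$ and $V_j(h,x)$ consist of the first $\sigma_j$ and the first $\rho_h\sigma_j$ squares of $B(h,x)$. Their sizes are $W_j$ and $\rho_hW_j$.

\paragraph{Constants.}
One machine computes everything that a block of level $\ell$ needs, including the trigger for the next block. Its running time and the heights of the slots are polynomial in $2^\ell$, $G$ and $\log n_0$, of some degree $d$ that does not depend on $G$ or $n_0$. We choose $G\ge2^d$ and then $n_0$ so large that these quantities are at most $n_\ell/100$ for all $\ell$. Lemma~\ref{lem:block} now gives one finite tile set $T$ for all blueprints. From here on, $C$ denotes constants that depend only on $T$.

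\subsection{The Producible Supertiles}

Since the adversary may insert any producible supertile, we need to know all of them.

\begin{definition}
A supertile is \emph{loose} if it is a single tile other than a seed, or a \emph{domino}: a weak tile with a strong tile on its strength-2 output.

A supertile is \emph{live} if it is a part of a blueprint that contains the seed (at level $0$) or the merge ports of both halves (at higher levels), and that contains with each tile those feeding its inputs. As an exception, a port tile needs only one of its two feeders.

A supertile is \emph{dead} if it consists of two live supertiles, its \emph{members}, attached by their test ports. Live and dead supertiles are \emph{seeded}.
\end{definition}

We use the following consequence of Lemma~\ref{lem:block} throughout. If a live supertile has a tile in square $i\ge3$ of its route, then it contains all earlier squares except for spare tiles. Spare tiles and port tiles make up less than $1\%$ of any square. In particular, each test port is covered before the next port begins, so the exposed port glues of a live supertile belong to a single port.

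The members of a dead supertile contain their anchor tiles, since these precede the rest of the port. The anchor tile of each member occupies a position in the cover of the other. Hence neither member can complete its cover.

\begin{lemma}\label{lem:class}
Every producible supertile is loose, live or dead. Two seeded supertiles can attach only if both are live. They then either join as the two halves of a core, or attach by test ports of equal rank and different labels.
\end{lemma}

\begin{proof}
We use induction over attachments. By (T1), a bond joins an output to an input, or two port glues.

\step{Two loose supertiles.} Two single tiles can only form a domino. A domino exposes neither $p$ nor a strength-2 glue, and it shares at most one edge with a single tile. Two dominoes would have to lie side by side, with one bond entering each of the weak tiles. They would then point in opposite directions, each strong tile feeding the other weak tile. This contradicts (T3).

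\step{A loose and a live supertile.} The only inputs that a live supertile can expose belong to a port tile $z$ whose feeder $e$ or $v$ is missing. The tile $u$ is then present. Such an input is matched only by $e$, or by a strong tile in the position of $v$. This strong tile cannot be part of a domino, which would overlap $u$. It can gain further strength only from its input, so it is $v$. A bond by $p$ involves a single port tile. That tile must also match one of its inputs, so it is in its place in the blueprint.

In all other cases, all inputs of some tile are matched by outputs of the live supertile. No position outside the blueprint receives outputs of total strength 2, and a position inside receives only the inputs of its own tile. By (T2), the new tile or domino agrees with the blueprint, and the result is live.

\step{A loose and a dead supertile.} A member has not passed its cover, so its exposed outputs carry its own hand. The only exception is a pair of outputs that feeds a missing spare tile in its core. Hence no tile takes inputs from both members, and the previous case applies to one of them.

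\step{Two seeded supertiles.} No bond can enter a port tile, because the two supertiles would both have a tile in the position of $u$. So all bonds use $p$. If both supertiles are live, their ports are aligned and share two slots. This gives the two stated cases.

Suppose that $X$ is dead. A live supertile attached to $X$ would be aligned with the port of one member, and its anchor tile would overlap that of the other member. If a dead supertile $Y$ has a bond with $X$, all four ports lie on one vertical line. Assume that the anchors of $X$ are not above those of $Y$. The member of $X$ that takes part in the bond fills the second column from this line, from two rows below its anchor to two rows below the bond. The member of $Y$ on the same side occupies this column two rows below its own anchor. That position lies in the range just described, so the two overlap.
\end{proof}

\begin{lemma}\label{lem:size}
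There is a constant $C_0$ such that the following hold.
\begin{itemize}\itemsep0pt
\item[(a)] A live supertile that exposes a slot $(j,i)$ has size at least $3W_j/4$. A dead supertile with ports of rank $j$ has size between $3W_j/2$ and $8W_j$.
\item[(b)] If $X$ is producible and $W_j/2<|X|<3W_j/2$, then $X$ is live and its route serves rank $j$. It lies within the first $2\sigma_j-1$ squares, and every tile that it lacks of its checkpoint $U_j$ is blue.
\item[(c)] For either color, at least $|X|/C_0$ tiles of a seeded supertile $X$ do not have that color.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (R1), the live supertile has at least $0.99(\sigma_j-4)n_\ell^2\ge3W_j/4$ tiles. By (R3), a member of a dead supertile has at most $4W_j$.

(b) By (a), $X$ is not dead, and it is too large to be loose. Let its route serve the ranks $\ell,\dots,J$. Then $|X|\le W_{J+1}/2$, and for $\ell\ge1$ its halves give $|X|\ge3W_{\ell-1}/2$. Thus $\ell\le j\le J$. A tile in square $2\sigma_j$ or later would force $|X|\ge3W_j/2$. On the other hand, $X$ has a tile beyond square $\sigma_j/2$. Apart from spare tiles, it therefore contains its core and all red blocks of lower rank.

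(c) It suffices to treat live $X$. If $|X|<20W_0$, a seed proves the claim. Otherwise choose $j$ with $20W_j\le|X|<20W_{j+1}$. Apart from spare tiles, $X$ contains a checkpoint $V_j$, either of its own route or inside its core. This checkpoint has at least $W_j/2$ tiles that are only red, and as many that are only blue.
\end{proof}

\subsection{Polyominoes with or without Holes, $\tau=2$}

We use three kinds of bins. In each, $m$ is the sieve setting and $M>0$ is a common factor of all amounts. The \emph{stock} of a bin consists of $\kappa Mm$ copies of every weak tile type of one color and $(|T|+1)\kappa Mm$ copies of every strong one, where $\kappa=9C_0+4$. Its other ingredients are its \emph{sources}.

\begin{itemize}
\item $\mathrm{Test}(j,x)$ is meant to deliver $U_j(\hL,x)$ and $U_j(\hR,x)$. It has blue stock and $m=W_j$. If $j=0$, its sources are the two seeds for $x$. If $x$ has level $j\ge1$, they are the four bins $\mathrm{Sort}(j-1,h,x^s)$, and we call the bin \emph{merging}. If $x$ has level below $j$, they are the two bins $\mathrm{Sort}(j-1,h,x)$. A source meant to deliver $V$ contributes weight $2M|V|$.
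\item $\mathrm{Sort}(j,h,x)$ is meant to deliver $V_j(h,x)$. It has red stock and $m=\rho_hW_j$, and takes weight $32MW_j$ from $\mathrm{Test}(j,x)$. Separating the hands allows the next test bin to restore their balance.
\item $\mathrm{Finish}(x)$ is meant to deliver $B(\hL,x)$ for a final label $x$ whose last rank is $J$. It has blue stock and $m=|B(\hL,x)|$, and takes weight $2M|V_J(\hL,x)|$ from $\mathrm{Sort}(J,\hL,x)$.
\end{itemize}
In every bin the sources weigh at most $8Mm$, and the total weight is $\omega\le CMm$.

For a checkpoint or seed $Z$, a \emph{$Z$-supertile} is a live part of the same blueprint that contains $Z$ and has size below $3|Z|/2$. The \emph{carriers} of a bin are the $Z$-supertiles that arrive from a source meant to deliver $Z$. The bin is \emph{$\delta$-good} if it has at least $M$ carriers for each such $Z$, and the rest of its sources weighs at most $\delta Mm$.

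The \emph{goal} of a carrier is the checkpoint that it should reach next. This is one of the two $U_j(h,x)$ in a test bin, the checkpoint $V_j$ of its own hand in a sorting bin, and $B(\hL,x)$ in the last bin. Carriers have size at least $m/C$, and goals have size between $m/4$ and $4m$.

\begin{lemma}\label{lem:bin}
There is a constant $\delta_0>0$ such that the following holds when the reaction ends in a $\delta$-good bin with $\delta,\eps\le\delta_0$. For each goal $Z$, at least $M/2$ supertiles are \emph{finished}: they have grown from carriers and are $Z$-supertiles of size at most $5|Z|/4$. At most $C(\delta+\eps)M$ other supertiles have size between $m/2$ and $3m/2$.
\end{lemma}

\begin{proof}
Call a tile \emph{foreign} if it comes neither from the stock nor from a carrier. Let $f$ be the number of foreign tiles plus the number of removed tiles. Then $f\le C(\delta+\eps)Mm$, and we may assume $f\le Mm$.

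\step{The stock lasts.} At most $9Mm$ tiles do not have the color of the stock. By Lemma~\ref{lem:size}(c), seeded supertiles hold at most $9C_0Mm$ tiles. Loose dominoes hold at most $(|T|\kappa+1)Mm$ strong tiles. So at the end, every strong type of the stock is still present as a single tile, and every weak type is present alone or in a domino. Such a domino can attach to a live supertile wherever its weak tile can. Hence every live supertile contains each tile of its blueprint that has the color of the stock and whose feeders are present.

\step{Few carriers are lost.} A carrier is \emph{lost} at the first moment when its supertile
\begin{itemize}\itemsep0pt
\item[(i)] is removed,
\item[(ii)] exceeds $5/4$ of the size of its goal, or
\item[(iii)] attaches to a seeded supertile $Y$, unless this joins two halves that both contain carriers.
\end{itemize}
Until then, its supertile contains at most two carriers and lies in the blueprint of its goal. An event (i) removes at least $m/C$ tiles. In an event (ii), at least $m/16$ tiles lie in the blocks that directly follow the goal. These blocks have the other color, so at least $m/C$ of their tiles are foreign. Thus there are at most $Cf/m$ events of these two kinds.

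In an event (iii) in a bin of rank $j$, the port is a test port of rank $j$ or a merge port of level $j-1$. In the last bin, no port is exposed. So $Y$ is live and $|Y|\ge m/C$, by Lemmas~\ref{lem:class} and~\ref{lem:size}(a). If $Y$ contains no carrier, it has at least $m/C$ foreign tiles by Lemma~\ref{lem:size}(c). From now on these share a supertile with a carrier, so they are not counted in this way again. There are at most $Cf/m$ such events.

If $Y$ contains a carrier, then it exposes a test port of rank $j$ for a label other than $x$. This is possible only in a merging bin, after the carrier in $Y$ has joined a half without a carrier. That event has just been counted. It leads to at most one further event of this kind, because $Y$ now becomes a member of a dead supertile.

In total, at most $C(\delta+\eps)M$ carriers are lost. This is at most $M/2$ if $\delta_0$ is small.

\step{The others finish.} All tiles between a carrier and its goal have the color of the stock. Outside merging bins, every carrier that is not lost is therefore finished. In a merging bin, it is either finished or has grown into a complete half. The two halves of a goal cannot both be left over, since they could attach. So for one of the two halves, all carriers that are not lost are finished, and there are at least $M/2$ of them.

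Any other supertile of size above $m/2$ contains a lost carrier, or contains no carrier and at least $m/C$ foreign tiles. This gives the last claim.
\end{proof}

Lemma~\ref{lem:bin} lets the error grow by a constant factor in each bin. The next lemma resets it.

\begin{lemma}\label{lem:test}
If $\mathrm{Test}(j,x)$ is $\delta_0$-good and $\eps\le\delta_0$, then every supertile that passes its sieve is a $U_j(h,x)$-supertile for some hand $h$.
\end{lemma}

\begin{proof}
Let $X$ pass. By Lemma~\ref{lem:size}(b), it is a live part of some $B(h,y)$ whose route serves rank $j$. Since the blue stock lasts, $X$ contains $U_j(h,y)$ and hence the whole test port. By (R2), it lies entirely on its own side of the port. By Lemma~\ref{lem:bin}, the bin also contains a finished supertile of the opposite hand with label $x$, and the same two statements apply to it. If $y\ne x$, the two can attach. This is impossible at the end of the reaction.
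\end{proof}

We can now prove the threshold theorem.

\begin{theorem}\label{th:main}
There are a tile set $T$ and constants $\eps_0,C>0$ with the following property. Let $P$ be a polyomino whose pixels are printed by a $K$-bit program in at most $\mathcal T$ steps, where $\mathcal T\ge K\ge2$. Then there is a $\tau=2$ staged assembly system with tile set $T$, $\OO(\log\mathcal T)$ stages and $\OO(K/\log K)$ bins that, for every $\eps\le\eps_0$, assembles a mismatch-free supertile of shape $P^c$ with purity $1-C\eps$. The scale factor is $c=\mathcal T^{\OO(1)}$, and the system consumes $\OO(1)$ tiles for each tile of its output.
\end{theorem}

\begin{proof}
Let $\pi$ be the program and $\ell=\lceil\log_2\mathcal T\rceil$. Let $x=10\,\pi\,10\cdots0$ be of level $\ell$, so that $P(x)=P$. For each $j<\ell$, we use the test bin and the two sorting bins of rank $j$ for every descendant of $x$ at level $j$. For $j=\ell,\dots,J$, we use those of $x$. The last bin is $\mathrm{Finish}(x)$.

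\step{Purity.} We show by induction that all test bins are $\delta_0$-good, provided that $\eps_0$ and $\delta_0$ are small enough. Those of rank 0 are $0$-good.

Consider a $\delta_0$-good test bin. Each source has at most $2M$ carriers, so at most $4M$ supertiles are finished. By Lemma~\ref{lem:bin}, we may assume that at most $M/2$ others pass the sieve, and also that $\eps\omega\le Mm/6$. The output then weighs at most $7Mm$, and the $U_j(h,x)$-supertiles of each hand weigh at least $Mm/3$. By Lemma~\ref{lem:test}, everything else was inserted after the sieve. It is at most a $C_1\eps$-fraction of the output, where $C_1$ \emph{does not depend on the errors of earlier stages}.

A sorting bin therefore receives at least $32M/(21\cdot\frac32)>M$ carriers of each hand and is $8C_1\eps$-good. Its finished supertiles have size in $[4W_j,5W_j]$ for hand $\hL$ and in $[16W_j,20W_j]$ for hand $\hR$. The sieve passes those of the intended hand and discards the others. By Lemma~\ref{lem:bin}, $V_j(h,x)$-supertiles make up all but a $C_2\eps$-fraction of the output. If $C_2\eps\le1/4$, a weight of $2M|V_j(h,x)|$ contains at least $M$ of them. The next test bin is then $C_3\eps$-good, and $C_3\eps\le\delta_0$ closes the induction.

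In the same way $\mathrm{Finish}(x)$ is $C_3\eps$-good. Its finished supertiles are exact copies of $B(\hL,x)$, so Lemma~\ref{lem:bin} gives the stated purity.

\step{Stages, scale and bins.} There are $2J+3\le4\ell+3$ stages, and the scale factor is $16wn_\ell=2^{\OO(\ell)}$. If a label is zero beyond its first $k$ bits, then its children are zero beyond their first $\lceil k/2\rceil+2$. So the descendants of $x$ at depth $i$ are zero beyond their first $K/2^i+5$ bits. Their number is at most $\min\{2^i,2^{K/2^i+5}\}=\OO(K/\log K)$.

\step{Material.} Let the \emph{cost} of a bin be the number of tiles consumed for each tile of its output, including the share consumed by its sources. Every bin has output weight at least $Mm/3$ and stock at most $CMm$. The sources weigh at most $8Mm$, and at most $128Mm/G^2$ in a test bin. So if the test bins of one rank cost at most $y$, those of the next cost at most $C+(24\cdot384/G^2)\,y$. As $G\ge100$, the costs stay bounded.
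\end{proof}

A walk around a spanning tree describes a polyomino with $N$ pixels in $\OO(N)$ bits, and it can be decoded in polynomial time.

\begin{corollary}\label{cor:all}
For every $\eps\le\eps_0$, every polyomino with $N$ pixels can be assembled at $\tau=2$ with purity $1-\OO(\eps)$, using $\OO(1)$ glues and tiles, $\OO(\log N)$ stages, $\OO(N/\log N)$ bins and scale factor $N^{\OO(1)}$.
\end{corollary}

\section{Lower Bounds for $\tau=1$ and for Constant Scale}

The results of this section hold for any number of stages and bins, and even if the sieve is replaced by an arbitrary filter.

Fix a class of \emph{viable} supertiles that is closed under taking connected parts. A viable supertile $X$ is \emph{fragile} if it can be made non-viable by successively attaching producible supertiles of total size at most $\eps|X|$. A supertile is \emph{sturdy} if it is viable and not fragile, and is either a single tile or arises by attaching two sturdy supertiles.

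\begin{lemma}\label{lem:sturdy}
An $\eps$-adversary can ensure that every viable supertile in every output is sturdy.
\end{lemma}

\begin{proof}
The adversary makes each fragile supertile non-viable as soon as it appears. The tiles involved never again belong to a viable supertile. The fragile supertiles treated in one bin are therefore disjoint parts of its initial content, and the total cost is at most $\eps\omega$.
\end{proof}

\subsection{Mismatch-Free Assemblies, $\tau=1$}

We combine Lemma~\ref{lem:sturdy} with the usual pumping argument for mismatch-free assemblies; compare~\cite{MSS10,Win14}.

\begin{theorem}\label{th:one}
Let $A$ be a mismatch-free supertile whose smallest bounding square has side $n\ge2$. A $\tau=1$ system that assembles $A$ with positive purity against every $\eps$-adversary has $\Omega(\eps n/\log n)$ tile types.
\end{theorem}

\begin{proof}
Call a supertile viable if it occurs in $A$. By Lemma~\ref{lem:sturdy}, $A$ is sturdy. Let $t$ be the number of tile types, $k=t(2\log_2n+1)$ and $s=k/\eps$. Suppose for a contradiction that $n>2s+k+2t$.

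Since $|A|\ge1/\eps$ and $A$ is not fragile, no tile can attach to $A$. Call a side of a tile \emph{forced} if exactly one tile type can bond to it. As $A$ has no mismatch, each forced side in $A$ faces a tile of that type. Hence no path that leaves its tiles only through forced sides joins two different tiles of equal type, for it would repeat forever inside $A$.

Let $X$ be viable with $|X|\le2s+k$, and fix an occurrence of it. Some tile of $A$ is at distance at least $t$ from $X$. So $A$ has a simple path of $t$ bonds that starts in $X$ and does not return to it. Two of its $t+1$ tiles have equal type, so one of its steps is not forced. We attach the tiles of the path up to this step. Two different types can now be attached in the next position. Each occurrence of $X$ in $A$ agrees with at most one of them. With at most $t$ tiles we have thus halved the number of occurrences.

Descending from $A$ to the larger of its two sturdy parts, and so on, we find a sturdy $X$ with $s\le|X|\le2s$. It has at most $n^2$ occurrences, so $k\le\eps|X|$ tiles make it non-viable. Then $X$ is fragile, a contradiction.
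\end{proof}

\subsection{Constant Scale, Arbitrary $\tau$}

We need two results of Doty~\cite{Dot13}, which hold at every temperature. The first restates the correctness of his greedy test for producibility. The second is a case of his theorem on unions.
\begin{itemize}\itemsep0pt
\item[(D1)] A supertile is producible if and only if every partition of it into two or more connected parts has two parts joined by bonds of total strength at least $\tau$.
\item[(D2)] If $X\subseteq Z$ are both producible, then $Z$ arises from $X$ by successively attaching producible supertiles.
\end{itemize}
A partition into connected parts is specified by a set of grid edges. For supertiles within $H$ rows, read as words of nonempty columns, (D1) is therefore expressible in monadic second-order logic. By B\"uchi's theorem~\cite{Buc60}, the producible ones form a regular language.

\begin{theorem}\label{th:scale}
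For every tile set, temperature, $\eps>0$ and $c_0$, there is a hole-free polyomino $P$ with the following property. In every system with this tile set and temperature, and for every $c\le c_0$, an $\eps$-adversary can ensure that no output contains a supertile of shape $P^c$.
\end{theorem}

\begin{proof}
Let $q$ bound the number of states of finite automata for the above languages with $H\le3c_0$. Consider the infinite square wave of height 3 in which every $(q+1)$st column is full, and consecutive full columns are joined alternately along the bottom row and the top row. Fix $c\le c_0$ and put $H=3c$. Call a supertile viable if it fits into the wave scaled by $c$, and let $\lambda(X)$ be the number of columns of $X$. We show that $\lambda$ is bounded on sturdy supertiles. By Lemma~\ref{lem:sturdy}, any sufficiently long piece of the wave can then serve as $P$. Below, $\OO(1)$ hides quantities independent of the supertiles.

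\step{Extending a sturdy supertile requires overlap.} Let $L=3(q+1)c$. A viable supertile cannot contain $L$ consecutive columns with a period of at most $q$. Indeed, these columns would span a full column of the wave, where the supertile crosses the middle band. By periodicity, it would also have a tile in the middle band between two full columns.

Let $X\subseteq Z$ be sturdy with $\lambda(Z)\ge\lambda(X)+2q$. On one side, $Z$ extends at least $q$ columns beyond $X$, so the automaton repeats a state there. We replace this end of $Z$ by a word $uv^iu'$ with $|u|,|v|,|u'|\le q$ and $L\le|v^i|<L+q$, and shorten the other end to at most $q$ columns, preserving acceptance. The result is producible and non-viable, and it agrees with $Z$ on the columns of $X$. Since $X$ is not fragile, (D2) shows that
\begin{equation}\label{eq:overlap}
Z\setminus X\text{ has at least }\eps|X|-\OO(1)\text{ tiles in the columns of }X .
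\end{equation}

\step{Overlap increases density.} Suppose that sturdy supertiles are arbitrarily long. Let $\mu\in[1,H]$ be the lower limit of $|Z|/\lambda(Z)$ over sturdy $Z$ as $\lambda(Z)\to\infty$, and let $\gamma=\eps/(10H)$. Every sturdy $Y$ satisfies $|Y|\ge(\mu-\gamma)\lambda(Y)-\OO(1)$. Choose a sturdy $Z$ with large $\lambda=\lambda(Z)$ and $|Z|\le(\mu+\gamma)\lambda$.

Descend from $Z$ to the longer of its two sturdy parts, and so on, until first reaching an $X$ with $\lambda(X)\le\lambda-2q$. Let $Y$ be the other part in this last step. Then $X\cup Y$ spans more than $\lambda-2q$ columns, and $|X|\ge\lambda/2-q$. Let $o$ be the number of columns shared by $X$ and $Y$, and let $r=|Z\setminus(X\cup Y)|$. By \eqref{eq:overlap}, $Ho+r\ge\eps\lambda/2-\OO(1)$. Since $\mu-\gamma\ge1/2$,
\[
|Z|=|X|+|Y|+r\ \ge\ (\mu-\gamma)(\lambda+o)+r-\OO(1)\ \ge\ \Bigl(\mu-\gamma+\frac{\eps}{4H}\Bigr)\lambda-\OO(1).
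\]
For large $\lambda$ this exceeds $(\mu+\gamma)\lambda$, a contradiction.
\end{proof}

\section{Future Work}

Staged assembly with a constant number of glues has an error threshold. The scale factor must be unbounded, and a polynomial one suffices. What is its true order? We have not tried to optimize $\eps_0$ or the size of the tile set, and both are far from practical values.

Our assemblies are mismatch-free but not fully connected. Can the full connectivity of~\cite{DFSS} be combined with fault tolerance at $\tau=2$? Does Theorem~\ref{th:one} remain true with mismatches? Finally, our adversary inserts only producible supertiles. Tolerating broken supertiles or attachments of insufficient strength as well would require combining cancellation with some form of proofreading.

\end{document}
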